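\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\PP{{\mathbb P}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fe{{\mathfrak e}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\fm{{\mathfrak m}}
\newcommand\n{{\mathfrak n}}
\newcommand\p{{\mathfrak p}}
\newcommand\fr{{\mathfrak r}}
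\newcommand\s{{\mathfrak s}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fu{{\mathfrak u}}
\newcommand\V{{\mathcal V}}

\begin{document}
\title{Almost complex manifolds with trivial Chern holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of compact almost Hermitian manifolds whose Chern connection has trivial holonomy, with no assumption on the torsion. This extends the theorem of Wang for complex manifolds and the theorem of Di Scala and Vezzoni for quasi-K\"ahler manifolds. Every such manifold fibres holomorphically over a homogeneous complex manifold, with nilmanifolds as fibres. It need not be covered by a Lie group: a principal $\T^{2m}$-bundle over a full flag manifold of complex dimension $d\geq1$ carries such a structure exactly when $m>d$. We also show that a taming symplectic form exists only on complex tori.
\end{abstract}
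\maketitle

\section{Introduction}
On a K\"ahler manifold the Levi-Civita connection preserves both the metric and the complex structure. On a general almost Hermitian manifold $(M,g,J)$ its place is taken by the \emph{Chern connection}, the only connection which preserves $g$ and $J$ and whose torsion has no component of type $(1,1)$ (see \cite{gau}). Following Di Scala and Vezzoni \cite{DV}, we call $(M,J)$ \emph{Chern-flat} if the Chern connection of some compatible metric has trivial holonomy group.

The torsion of the Chern connection has two components, and compact Chern-flat manifolds are understood when one of them vanishes. The $(0,2)$-component vanishes when $J$ is integrable. Then $M$ is the quotient of a complex Lie group by a lattice, by the theorems of Wang \cite{wang} and Boothby \cite{boothby}. The $(2,0)$-component vanishes when $g$ is quasi-K\"ahler. Then, by the main theorem of \cite{DV}, $M$ is a $2$-step nilmanifold and $J$ is a left-invariant structure with $[\g^{1,0},\g^{0,1}]=0$ and $[\g^{1,0},\g^{1,0}]\subseteq\g^{0,1}$. A correspondence between these nilmanifolds and the complex $2$-step ones was found in \cite{DLV}, and left-invariant Chern-flat structures were studied further in \cite{DV2}. Recent work on complete Chern-flat metrics \cite{MWY,LWY} and on parallel Chern torsion \cite{NZ,Ni} concerns integrable structures. As far as we know, the general compact case has not been treated.

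In both known cases the components of the torsion in a parallel frame are holomorphic or anti-holomorphic functions, hence constants, and this is what produces a Lie group. In general this conclusion is false. We shall write down a Chern-flat structure on $S^2\times\T^4$, a manifold which is not covered by any Lie group.

Our purpose is to remove the quasi-K\"ahler hypothesis from the two main theorems of \cite{DV}. The models are the following. Let $A$ be a connected complex Lie group, $H$ a closed \emph{real} subgroup, and $V$ a \emph{complex} subspace of $\fa$ such that
\begin{equation}\label{stru}
\fa=\h\oplus\Ad_aV\qquad\text{for every }a\in A\,.
\end{equation}
The fundamental vector fields of the elements of $V$ identify each tangent space of $H\backslash A$ with $V$. This defines an almost complex structure $J_V$, which in general is not $A$-invariant.

\begin{theorem}\label{main}
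A compact almost complex manifold $(M,J)$ of complex dimension $n$ is Chern-flat if and only if it is isomorphic to $(H\backslash A,J_V)$ for a triple $(A,H,V)$ satisfying \eqref{stru}. In this case there are smooth fibre bundles with holomorphic projections
$$
M\stackrel{\pi}{\longrightarrow}M_0\stackrel{\tau}{\longrightarrow}F
$$
such that:
\begin{enumerate}
\item[1.] every fibre of $\pi$ is a nilmanifold on which $J$ is left-invariant and satisfies $[\g^{1,0},\g^{0,1}]=0$;
\item[2.] $M_0$ is a compact homogeneous complex manifold, and the fibres of $\tau$ are quotients of complex Lie groups by lattices;
\item[3.] $F$ is a flag manifold, and $n\geq2\dim_\C F+1$ unless $F$ is a point.
\end{enumerate}
\end{theorem}

In the quasi-K\"ahler case $M_0$ is a point and one recovers the theorem of \cite{DV} (see Remark \ref{qk}). As in \cite{DV}, we start from a parallel frame and use a theorem of Palais \cite{palais}. The frame no longer spans a Lie algebra, but it generates a finite-dimensional one. The fibrations are then obtained by adapting the normalizer fibration of Tits \cite{tits} to a real isotropy group.

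In section \ref{nilpotent} we obtain a finer description when the fundamental group is virtually nilpotent, and we show that the inequality in Theorem \ref{main} is sharp for every value of $\dim_\C F\geq1$.

\begin{theorem}\label{nil}
Let $(M,J)$ be a compact Chern-flat manifold with virtually nilpotent fundamental group. Then $M_0=F$, and $F$ is a full flag manifold. Moreover, the total space of a principal $\T^{2m}$-bundle over a full flag manifold of complex dimension $d\geq1$ admits a Chern-flat almost complex structure if and only if $m>d$.
\end{theorem}

It follows that compact Chern-flat manifolds have infinite fundamental group, and that every Chern-flat structure on a nilmanifold is isomorphic to a left-invariant one. In section \ref{low} we describe the manifolds of complex dimension at most $3$.

The last section deals with taming symplectic forms. The next statement was proved in \cite[Theorem 1.2]{DV} for quasi-K\"ahler Chern-flat manifolds.

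\begin{theorem}\label{tame}
A compact Chern-flat manifold $(M,J)$ admits a symplectic form taming $J$ if and only if it is a complex torus.
\end{theorem}

\bigskip
\noindent{\sc Notations.}
The manifold $M$ is connected and has positive dimension. Lie algebras are denoted by the corresponding gothic letters, $\p'=[\p,\p]$, and $H^\circ$ is the identity component of $H$. Groups act on the right, and $\xi_X(x)=\frac{d}{dt}|_{t=0}\,x\exp(tX)$, so that $[\xi_X,\xi_Y]=\xi_{[X,Y]}$. A \emph{flag manifold} is the quotient of a complex semisimple group by a parabolic subgroup. It is \emph{full} if the subgroup can be taken to be a Borel subgroup. A point counts as a full flag manifold and as a nilmanifold.

\section{Preliminaries and Chern-flat triples}
We use the following characterization.

\begin{prop}[{\cite[Proposition 2.2]{DV}}]\label{frame}
A compatible metric on $(M,J)$ has trivial Chern holonomy if and only if it has a global unitary $(1,0)$-frame $\{Z_1,\dots,Z_n\}$ with
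\begin{equation}\label{comm}
[Z_j,\ov Z_k]=0\,,\qquad j,k=1,\dots,n\,.
\end{equation}
Such a frame is parallel.
\end{prop}

Thus $(M,J)$ is Chern-flat exactly when it has a $(1,0)$-frame satisfying \eqref{comm}. Suppose that $M$ is compact. The operator $\sum Z_j\ov Z_j$ is real and elliptic, so holomorphic functions on $M$ are constant by the maximum principle.

\begin{lemma}\label{unique}
On a compact manifold $(M,J)$, all $(1,0)$-frames satisfying \eqref{comm} have the same $\C$-linear span. This span contains every $(1,0)$-vector field which commutes with all the $\ov Z_k$.
\end{lemma}
\begin{proof}
Let $\{\zeta_j\}$ be the dual coframe and let $\zeta=\sum f_j\zeta_j$. Then ${\rm d}\zeta(\ov Z_k,Z_j)=\ov Z_kf_j$. Hence the $\zeta_j$ span the space of $(1,0)$-forms with $({\rm d}\zeta)^{1,1}=0$, which depends only on $J$. The second claim follows from $[\ov Z_k,\sum f_jZ_j]=\sum(\ov Z_kf_j)Z_j$.
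\end{proof}

\subsection{Chern-flat structures on homogeneous spaces}
\begin{definition}
A \emph{Chern-flat triple} is a triple $(A,H,V)$ satisfying \eqref{stru} with $H\backslash A$ compact. It is \emph{reduced} if $A$ is simply connected, $V$ generates $\fa$, and $\h$ contains no non-zero complex ideal of $\fa$.
\end{definition}

The field $\xi_X$ vanishes at $Ha$ if and only if $\Ad_aX\in\h$. So \eqref{stru} says that the fields $\xi_X$, $X\in V$, trivialize the tangent bundle, and $J_V$ is defined by $J_V\xi_X=\xi_{iX}$ for $X\in V$.

\begin{prop}\label{triple}
If $(A,H,V)$ is a Chern-flat triple, then $(H\backslash A,J_V)$ is Chern-flat. Every compact Chern-flat manifold arises from a reduced triple, which is unique up to isomorphism and conjugation of $H$.
\end{prop}
\begin{proof}
Given a triple, put $Z_X=\frac12(\xi_X-i\xi_{iX})$ for $X\in\fa$. This depends $\C$-linearly on $X$. Since the bracket of $\fa$ is $\C$-bilinear,
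$$
[Z_X,Z_Y]=Z_{[X,Y]}\,,\qquad[Z_X,\ov{Z_Y}]=0\,.
$$
A basis of $V$ therefore gives a $(1,0)$-frame satisfying \eqref{comm}.

Conversely, let $\{Z_j\}$ be such a frame on a compact manifold $M$. Let $V$ be its span, and let $\fa$ be the Lie algebra of complex vector fields generated by $V$. By the Jacobi identity, $\fa$ lies in the kernel of the operator
$$
X\longmapsto\big([\ov Z_1,X],\dots,[\ov Z_n,X]\big)\,,
$$
defined on sections of $TM\otimes\C$. Its symbol at a real covector $\theta\neq0$ is $X\mapsto(\theta(\ov Z_k)X)_k$, which is injective. The operator is thus overdetermined elliptic, and $\dim\fa<\infty$.

The centralizer of $\fa$ contains $\ov V$, so $[\fa,\ov\fa]=0$. Hence $X\mapsto\xi_X:=X+\ov X$ is a homomorphism of real Lie algebras. By \cite{palais} it integrates to an action on $M$ of the simply connected complex Lie group $A$ with Lie algebra $\fa$. The fields $\xi_X$, $X\in V$, trivialize $TM$ and satisfy $J\xi_X=\xi_{iX}$. So the action is transitive, the stabilizer $H$ of a point satisfies \eqref{stru}, and $J=J_V$.

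For any triple, the kernel of $X\mapsto Z_X$ is the largest complex ideal of $\fa$ contained in $\h$. The triple just constructed has $Z_X=X$, so it is reduced. For any other reduced triple giving $(M,J)$, the map $X\mapsto Z_X$ is injective, and by Lemma \ref{unique} it identifies $V$, $\fa$ and the action with those constructed above.
\end{proof}

\begin{prop}\label{parallel}
Let $(A,H,V)$ be the reduced triple of $(M,J)$. The following are equivalent:
\begin{enumerate}
\item[1.] $\h$ is an ideal of $\fa$;
\item[2.] $M=\Gamma\backslash G$ with $\Gamma$ discrete, $J$ is left-invariant and $[\g^{1,0},\g^{0,1}]=0$;
\item[3.] the metrics with trivial Chern holonomy have parallel torsion.
\end{enumerate}
Furthermore, if $\h$ is a complex subspace of $\fa$, then $\h=0$.
\end{prop}
\begin{proof}
For $1\Rightarrow2$ take $G=A/H^\circ$ and $\Gamma=H/H^\circ$. The implication $2\Rightarrow3$ follows from Lemma \ref{unique}. If the torsion is parallel, the space $\xi_V$ is closed under brackets. Since $V$ generates $\fa$, we get $\xi_\fa=\xi_V$, and so $\h$ is the kernel of $\xi$.

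If $\h$ is complex, then $H\backslash A$ is a complex manifold on which $A$ acts holomorphically, and its complex structure is $J_V$. All the fields $Z_X$ then have type $(1,0)$, and Lemma \ref{unique} gives $\fa=V$.
\end{proof}

\section{Compact Chern-flat manifolds\\ and proof of Theorem \ref{main}}\label{structure}
We begin with an example in which the conditions of Proposition \ref{parallel} fail. Let
$$
M=\big((\R^3\setminus\{0\})/(x\sim2x)\big)\times\R^3/\Z^3\cong S^2\times\T^4\,,
$$
with coordinates $(x,y)$. For $v\in\R^3$ consider the vector fields
$$
B_v=|x|\,v\cdot\partial_x\,,\qquad R_v=(v\times x)\cdot\partial_x\,,\qquad C_v=R_v+v\cdot\partial_y\,.
$$
The fields $B_{e_j},C_{e_j}$ form a global frame, and
$$
[B_v,B_w]=-[C_v,C_w]=R_{v\times w}\,,\qquad[B_v,C_w]=[C_v,B_w]=-B_{v\times w}\,.
$$
Define $J$ by $JB_v=C_v$. The fields $Z_j=B_{e_j}-iC_{e_j}$ satisfy \eqref{comm}, so $(M,J)$ is Chern-flat. Since $\pi_2(M)\neq0$, no Lie group covers $M$.

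\medskip
In the rest of this section $(A,H,V)$ is a reduced Chern-flat triple, $M=H\backslash A$, and
$$
N=\{a\in A\,:\,\Ad_a\h=\h\}\supseteq H\,.
$$
The conjugates of $\h$ form a compact subset $\Ad_A\h$ of a real Grassmannian. The first two lemmas use classical arguments on cocompact subgroups (compare \cite{tits,witte}).

\begin{lemma}\label{fixed}
Let $U$ be a connected Lie group of unipotent transformations of a real vector space. Every non-empty compact $U$-invariant subset of a Grassmannian of this space contains a fixed point.
\end{lemma}
\begin{proof}
By the Pl\"ucker embedding we may work in a projective space. Write $\fu=\R X\oplus\fu_1$, with $\fu_1$ an ideal. By induction, the points of our set which are fixed by $\fu_1$ form a non-empty compact $U$-invariant set. Let $[v]$ be one of them, and let $j$ be maximal with $X^jv\neq0$. Then $[X^jv]=\lim_{t\to\infty}[e^{tX}v]$ belongs to this set and is fixed by $U$.
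\end{proof}

\begin{lemma}\label{parabolic}
There is a closed connected complex subgroup $P$ of $A$ such that $F=P\backslash A$ is a flag manifold and
$$
[P,P]\subseteq N\subseteq P\,.
$$
In particular $N$ is normal in $P$, and $P/N$ is a compact abelian group.
\end{lemma}
\begin{proof}
Let $\fa=\s\oplus\fr$ be a Levi decomposition, and let $\fu$ be the nilradical of a Borel subalgebra of $\s$. The subalgebra $\fu\oplus[\fa,\fr]$ acts nilpotently on $\fa$. By Lemma \ref{fixed} it normalizes a conjugate of $\h$. After conjugating $\s$ and $\fu$, it normalizes $\h$. It then annihilates a generator $v$ of the line $\Lambda^k_\R\h\subseteq\Lambda^k_\R\fa$, where $k=\dim_\R\h$.

Let $E$ be the subspace of $\C\otimes_\R\Lambda^k_\R\fa$ annihilated by the ideal $[\fa,\fr]$. The group $A$ acts on $E$ through $S\times D$, the simply connected group with Lie algebra $\s\oplus\fr/[\fa,\fr]$, and $D$ is abelian. We regard $S$ as a real group and decompose
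$$
E=\bigoplus_{\alpha,\beta}E_\alpha\otimes\ov{E_\beta}\otimes W_{\alpha\beta}\,,
$$
where the $E_\alpha$ are the irreducible holomorphic $S$-modules and the $W_{\alpha\beta}$ are $D$-modules. Since $\fu$ annihilates $v$, we have
$$
v=\sum v_\alpha\otimes\ov{v_\beta}\otimes w_{\alpha\beta}\,,
$$
where $v_\alpha\in E_\alpha$ is a highest weight vector.

Consider the subgroup of $S$ which stabilizes the lines $\C v_\alpha$ and $\C v_\beta$ whenever $w_{\alpha\beta}\neq0$. It contains a Borel subgroup, so it is parabolic. Let $P$ be its preimage in $A$. An element of $N$ multiplies $v$, and hence each of its summands, by a scalar. So $N\subseteq P$. On the other hand, $P$ acts through an abelian group on the sum of the spaces $v_\alpha\otimes\ov{v_\beta}\otimes W_{\alpha\beta}$ with $w_{\alpha\beta}\neq0$. So $[P,P]$ fixes $v$. Finally $N\backslash P$ is closed in the compact space $N\backslash A$.
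\end{proof}

In contrast with the complex case, $P$ need not normalize $\h$. We therefore consider the real ideal of $\p$
$$
\h_0=\bigcap_{p\in P}\Ad_p\h\,.
$$

\begin{lemma}\label{core}
We have $\h\subseteq\h_0+\p'$.
\end{lemma}
\begin{proof}
Let $\fc$ be a Cartan subalgebra of $\p$, and let $C$ be the corresponding connected Lie subgroup. Write $\p=\fc\oplus\p_*$, where $\p_*\subseteq\p'$ is the sum of the generalized root spaces $\p_\lambda$, $\lambda\neq0$. The homomorphism $C\to P/N$ is onto, so its kernel $C_1=C\cap N$ is cocompact in $C$.

An element $c\in C$ has a single eigenvalue $\chi_\lambda(c)$ on $\p_\lambda$. The homomorphism $\log|\chi_\lambda|\colon C\to\R$ has differential ${\rm Re}\,\lambda\neq0$, so it does not vanish identically on $C_1$. Taking a suitable product of powers, we find $c\in C_1$ with $|\chi_\lambda(c)|\neq1$ for all $\lambda\neq0$. As $\Ad_c$ is unipotent on $\fc$ and preserves $\h$, we obtain
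$$
\h=(\h\cap\fc)\oplus(\h\cap\p_*)\,.
$$
The subspace $\h\cap\fc$ is fixed by $C_1$, so its $C$-orbit is compact. Since $C$ acts unipotently on $\fc$, this orbit is a point by Lemma \ref{fixed}. From $P=CN$ we get $\h\cap\fc\subseteq\h_0$.
\end{proof}

The space $[\p,\h_0]$ is a complex ideal of $\p$ contained in $\h_0$. Let $\h_1\subseteq\p$ be the preimage of the nilradical of $\p/[\p,\h_0]$. It is a complex ideal of $\p$.

\begin{lemma}\label{nilradical}
We have $\h\subseteq\h_1\subseteq\n$, and $\h_1/\h$ is the nilradical of $\n/\h$. The Levi subalgebras of $\n/\h$ have no compact simple ideals.
\end{lemma}
\begin{proof}
We divide all the algebras by $[\p,\h_0]$ and keep the same notation. Thus $\h_0$ is central in $\p$, and $\h_1$ is the nilradical of $\p$. Let now $\p=\s\oplus\fr$ be a Levi decomposition of $\p$. Since $\s\subseteq\p'\subseteq\n$, we have $\n=\s\oplus(\n\cap\fr)$. As $\s$ is complex, the last assertion follows.

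Each $\Ad_p\h$, $p\in P$, is an ideal of $\n$. It is therefore the sum of its intersections with $\s$ and $\fr$, because the images of $\s$ and $\n\cap\fr$ in any quotient of $\n$ meet trivially. The image of $\h$ in $\p/\fr$ is an ideal, so it is $P$-invariant. Hence $\s\cap\Ad_p\h$ does not depend on $p$. This ideal of $\s$ lies in the central subalgebra $\h_0$, so it is zero, and $\h\subseteq\fr$. Lemma \ref{core} now gives
$$
\h\subseteq\h_0+(\p'\cap\fr)=\h_0+[\p,\fr]\subseteq\h_1\,.
$$
By Lemma \ref{fixed}, $\h_1$ normalizes some member of the compact set $\Ad_P\h$. Being $P$-invariant, it normalizes $\h$. So $\h_1\subseteq\n$.

Let $\fm\supseteq\h_1$ be the preimage in $\n$ of the nilradical of $\n/\h$. It is a solvable ideal of $\n$, so $\fm\subseteq\fr$ and $[\p,\fm]\subseteq[\p,\fr]\subseteq\fm$. Thus $\fm$ is a real ideal of $\p$. Some term of its lower central series lies in $\h$. This term is $P$-invariant, so it lies in $\h_0$, which is central. Hence $\fm$ is nilpotent. Then $\fm+i\fm$ is a nilpotent complex ideal of $\p$, and $\fm=\h_1$.
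\end{proof}

Put $d=\dim_\C F$ and $m=n-d$. The holomorphic vector fields induced by $V$ span $TF$, so there is an exact sequence of holomorphic vector bundles
\begin{equation}\label{seq}
0\longrightarrow\V\longrightarrow F\times V\longrightarrow TF\longrightarrow0\,.
\end{equation}
The bundle $\V$ has rank $m$ and fibres $\V_{Pa}=\{X\in V:\Ad_aX\in\p\}$. By \eqref{stru},
\begin{equation}\label{vert}
\p=\h\oplus\Ad_a\V_{Pa}\qquad\text{for every }a\in A\,.
\end{equation}
If $\h$ is an ideal of $\p$, then \eqref{vert} identifies $\V$, as a real vector bundle, with the bundle associated to $A\to F$ and the $P$-module $\p/\h$.

\begin{lemma}\label{bound}
If $d\geq1$, then $m>d$.
\end{lemma}
\begin{proof}
We first show that $\V$ has a smooth section without zeros. Suppose that $\h+\p'\neq\p$. The group $P$ acts trivially on $\p/(\h+\p')$. So $X\mapsto\Ad_aX$ induces a well-defined real bundle map from $\V$ to the trivial bundle with this fibre. The map is onto by \eqref{vert}, and a splitting gives the section.

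Suppose instead that $\h+\p'=\p$. Then $\n=\p$, so $\h$ is an ideal of $\p$. It is not zero, since otherwise $N=A$ and $d=0$. By Proposition \ref{parallel} there is $X\in\h$ with $iX\notin\h$. Since $[\p,iX]=[\p,X]\subseteq\h$, the class of $iX$ is a non-zero $P$-fixed vector of $\p/\h$. This again gives the section.

Thus $c_j(\V)=0$ for all $j\geq m$, and it remains to show that $c_d(\V)\neq0$. By \eqref{seq}, $c(\V^*)=c(T^*F)^{-1}$ is the total Segre class of $T^*F$. Hence (see \cite[\S\S3.1--3.2]{fulton})
$$
\int_Fc_d(\V^*)=\int_{\PP(T^*F)}c_1(\mathcal O(1))^{2d-1}\,,
$$
where $\PP(T^*F)$ is the bundle of lines in $T^*F$. Let $\s$ be a Levi subalgebra of $\fa$. The moment map $T^*F\to\s^*$ is linear and injective on each fibre. It induces a morphism $\PP(T^*F)\to\PP(\s^*)$, under which the hyperplane bundle pulls back to $\mathcal O(1)$. By Richardson's theorem \cite{rich}, the image of the moment map is the closure of a nilpotent orbit of dimension $2d$. The morphism is therefore generically finite onto its image, and the integral is positive.
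\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The first assertion is contained in Proposition \ref{triple}. Let $(A,H,V)$ be the reduced triple of $(M,J)$. The group $\Gamma=H/H^\circ$ is discrete and cocompact in $L=N/H^\circ$, so $\Gamma\cap L^\circ$ is a cocompact lattice in $L^\circ$. Let $G$ be the nilradical of $L^\circ$.

We use the following theorem of Mostow (see \cite{mostow}, and \cite{geng} for a discussion of the hypotheses): in a connected Lie group whose Levi subgroups have no compact factors, every lattice meets the nilradical in a cocompact lattice. By Lemma \ref{nilradical} it applies to $L^\circ$, so $\Gamma\cap G$ is cocompact in $G$. Therefore $\Gamma G$ is a closed subgroup of $L$ with identity component $G$. Its preimage $H_1$ in $N$ is closed, has the complex Lie algebra $\h_1$, and satisfies $H\subseteq H_1\subseteq P$. We set $M_0=H_1\backslash A$, and we let $\pi$ and $\tau$ be the natural projections.

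The group $A$ acts holomorphically on $M_0$ and $F$, and $\tau$ is holomorphic. The map $\pi$ is equivariant, so it sends $\xi_X$ and $J\xi_X=\xi_{iX}$, for $X\in V$, to the corresponding fields on $M_0$. Hence $\pi$ is holomorphic too. The fibres of $\tau$ are isomorphic to $H_1\backslash P$, the quotient of the complex Lie group $P/H_1^\circ$ by the lattice $H_1/H_1^\circ$.

The fibre of $\pi$ over $H_1a$ is the translate by $a$ of the nilmanifold
$$
H\backslash H_1=(\Gamma\cap G)\backslash G\,,\qquad\g=\h_1/\h\,.
$$
By \eqref{stru} we have $\h_1=\h\oplus(\h_1\cap\Ad_aV)$. So the tangent bundle of this fibre is trivialized by the fields $\xi_X$ with $X$ in the complex space $V\cap\Ad_a^{-1}\h_1$. Under the translation these fields correspond to the left-invariant fields of $G$. Hence $J$ is left-invariant on the fibre, and $[Z_X,\ov{Z_Y}]=0$ gives $[\g^{1,0},\g^{0,1}]=0$. Item 3 is Lemma \ref{bound}.
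\end{proof}

\begin{rem}\label{qk}
The metric is quasi-K\"ahler exactly when all the brackets $[Z_j,Z_k]$ have type $(0,1)$. If $X=\sum c_r\ov Z_r$ is one of them, then the $(0,1)$-part of $[X,\ov Z_l]=0$ shows, as in \cite{DV}, that the $c_r$ are holomorphic. Thus $[V,V]\subseteq\ov V$, and $\ov V$ commutes with $\fa$. So $\fa$ is at most $2$-step nilpotent, $\h_1=\p=\fa$, and $M_0$ is a point. In this case Theorem \ref{main} reduces to \cite[Theorem 1.1]{DV}.
\end{rem}

\section{Chern-flat manifolds with nilpotent fundamental group}\label{nilpotent}
We keep the notation of section \ref{structure}, and we denote by $Y=H\backslash P$ the fibre of $M\to F$. The next proof uses the relation between roots and volume growth which is familiar from \cite{guivarch}.

\begin{prop}\label{growth}
If $\pi_1(M)$ is virtually nilpotent, then $\h_1=\p$, that is, $M_0=F$.
\end{prop}
\begin{proof}
The group $\pi_1(Y)$ is a central extension of $\pi_1(M)$ by the image of $\pi_2(F)$, so it is virtually nilpotent. Hence the universal cover $\widetilde Y$, with a metric lifted from $Y$, has polynomial volume growth.

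Let $\widetilde P$ be the universal cover of $P$, and let $\widetilde H$ and $\widetilde N$ be the preimages of $H$ and $N$. Then $\widetilde Y=\widetilde H^\circ\backslash\widetilde P$ contains the Lie group $Q=\widetilde N/\widetilde H^\circ$ as a closed subset. The deck group $\widetilde H/\widetilde H^\circ$ acts cocompactly on $Q$ by left translations. Recall that a connected normal Lie subgroup of a simply connected Lie group is closed and simply connected. Thus $\widetilde N^\circ$ is simply connected, and so is its quotient $Q^\circ$.

Let $X_0\in\p$, and let $X\in\p$ lie in a generalized eigenspace of $\ad X_0$ with non-zero eigenvalue. We claim that $X\in\h$. After multiplying $X_0$ by a complex number we may assume that the eigenvalue is $1$. In the identity
$$
\exp(tX)=\exp(sX_0)\exp\big(te^{-s\ad X_0}X\big)\exp(-sX_0)
$$
take $t\geq1$ and $s=2\log t$. The vector $te^{-s\ad X_0}X$ stays bounded. Since $Y$ is compact, it follows that $\exp(tX)$ moves every point of $\widetilde Y$ by at most $c(1+\log t)$, for a constant $c$.

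Note that $X\in\p'\subseteq\n$ and that $\ad X$ is nilpotent on $\p$. Suppose that $X\notin\h$, and let $\gamma\colon\R\to Q^\circ$ be the one-parameter subgroup defined by $X$. Either $\gamma$ is proper or its image is relatively compact. In the second case $\Ad_{\gamma(t)}$ is unipotent and bounded in $t$, hence trivial. Then $\gamma(\R)$ is central, so it is closed and simply connected, which is a contradiction. So $\gamma$ is proper.

By cocompactness of the deck group in $Q$, there is $t_0\geq1$ such that ${\rm dist}(q,q\gamma(t))\geq2$ for all $q\in Q$ and $t\geq t_0$. The open unit balls centred at $\gamma(t_0),\dots,\gamma(kt_0)$ are then disjoint. Their volumes are bounded below, and they lie in a ball of radius $O(\log k)$. This contradicts polynomial growth and proves the claim.

Let $\fe\subseteq\h$ be the sum of all these generalized eigenspaces, as $X_0$ varies in $\p$. It is $P$-invariant, so it is an ideal contained in $\h_0$. By Engel's theorem $\p/\fe$ is nilpotent. Hence $\p/\h_0$ and its central extension $\p/[\p,\h_0]$ are nilpotent.
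\end{proof}

\begin{prop}\label{full}
If $M_0=F$, then $F$ is a full flag manifold.
\end{prop}
\begin{proof}
By Lemma \ref{nilradical}, $\h$ is an ideal of $\p$ and $\p/\h$ is nilpotent. So $P$ acts unipotently on $\p/\h$, and $\V$ is trivial as a real vector bundle. By \eqref{seq}, the Pontryagin class $p_1(F)$ vanishes.

Write $F=K_1\backslash K$, where $K$ is a compact semisimple group acting almost effectively and $K_1$ is the centralizer of a torus. Let $T\subseteq K_1$ be a maximal torus, and let $\Phi_1^+\subseteq\Phi^+$ be the positive roots of $K_1$ and $K$. By Borel's theorem \cite{borel}, $H^4(T\backslash K;\R)$ is the space of quadratic forms on $\ft$ modulo the Weyl-invariant ones. The pull-back of $p_1(F)$ is the class of $\sum_{\Phi^+\setminus\Phi_1^+}\alpha^2$. As $\sum_{\Phi^+}\alpha^2$ is Weyl-invariant, so is $\sum_{\Phi_1^+}\alpha^2$.

The kernel of the last form is the centre of $\mathfrak k_1$, which is therefore a Weyl-invariant subspace of $\ft$. It meets every simple ideal of $\mathfrak k$ non-trivially, because the action is almost effective. The Weyl group of a simple ideal acts irreducibly on its Cartan subalgebra, so this subspace is $\ft$. Hence $K_1=T$.
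\end{proof}

\subsection{Examples of Chern-flat torus bundles}\label{examples}
We now construct examples over every full flag manifold. The fibres are complex tori whose complex structure varies in a twistor-like family, as in Blanchard's complex manifolds \cite{blanchard}.

\begin{prop}\label{existence}
Let $F$ be a full flag manifold of complex dimension $d\geq1$, and let $m>d$. The total space of every principal $\T^{2m}$-bundle over $F$ admits a Chern-flat almost complex structure.
\end{prop}
\begin{proof}
Write $F=B\backslash S=T\backslash K$. Here $S$ is a simply connected complex semisimple group of rank $r$, $B$ is a Borel subgroup, $K$ is a maximal compact subgroup and $T=B\cap K$. Let $\fb=\ft\oplus i\ft\oplus\fu$, with $\fu$ the nilradical, and let $\lambda_1\colon\fb\to\ft$ and $\lambda_2\colon\fb\to i\ft$ be the projections. Let $\kappa$ be the Killing form of $\s$. We have $\dim\s=2d+r$ and $r\leq d$.

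There is a $\kappa$-isotropic subspace $I\subseteq\s$ of dimension $r-1$ which contains no non-zero nilpotent element. For $r=1$ this is trivial. For $r\geq2$, the nilpotent elements define a subvariety of dimension $2d-1$ in the quadric $\{\kappa=0\}\subseteq\PP(\s)$. This quadric has dimension $2d+r-2$ and is homogeneous under ${\rm SO}(\s,\kappa)$. Since $(2d-1)+(r-2)<2d+r-2$, Kleiman's theorem \cite{kleiman} shows that a general translate of an isotropic $\PP^{r-2}$ misses the subvariety.

The form $\kappa$ is non-degenerate on $W=I^\perp/I$, which has dimension $2d+2-r$. Choose a real form $W_\R$ of $W$ on which $\kappa$ is real and positive definite. For $X\in I^\perp$ let $\widehat X$ be its class in $W/W_\R$. Put $k=m-d-1$ and
$$
E=i\ft\oplus(W/W_\R)\oplus\C^k\,,\qquad V=I^\perp\oplus\C^k\,.
$$
Then $\dim_\R E=2m$ and $\dim_\C V=d+m$. We regard $V$ as a complex subspace of the Lie algebra of $A=S\times W\times\C^k$, by means of $(X,z)\mapsto(X,X+I,z)$.

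Fix a lattice $\Lambda\subseteq E$. Since $H^2(F;\Z)$ is the character group of $T$, the given bundle is associated to $K\to F$ by a homomorphism $\chi\colon T\to E/\Lambda$. For $\varepsilon>0$, let $\rho\colon B\to E/\varepsilon\Lambda$ be the homomorphism which factors through $T\times\exp(i\ft)$ and has differential
$$
\rho_*=\varepsilon\,\chi_*\circ\lambda_1+(\lambda_2,0,0)\,.
$$
Let $M$ be the quotient of $S\times(E/\varepsilon\Lambda)$ by the relations $(bs,e)\sim(s,e+\rho(b))$, $b\in B$. Since $S=BK$, it is diffeomorphic to the total space of the given bundle. The group $A$ acts on $M$: the factor $S$ acts by right multiplication, and $W\times\C^k$ acts by translations through its map to $E$.

The fundamental field of $(X,z)\in V$ vanishes at $[s,e]$ if and only if
\begin{equation}\label{zero}
\Ad_sX\in\fb\,,\qquad\varepsilon\,\chi_*\lambda_1(\Ad_sX)+\big(\lambda_2(\Ad_sX),\widehat X,z\big)=0\,.
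\end{equation}
Consider these equations for $\varepsilon=0$. They give $z=0$. From $\widehat X=0$ we get $\kappa(X,X)\geq0$, with equality only if $X\in I$. From $\lambda_2(\Ad_sX)=0$ we get
$$
\kappa(X,X)=\kappa\big(\lambda_1(\Ad_sX),\lambda_1(\Ad_sX)\big)\leq0\,,
$$
with equality only if $\Ad_sX\in\fu$. So $X$ is a nilpotent element of $I$, and $X=0$.

It is enough to let $s$ range over $K$ and $(X,z)$ over the unit sphere of $V$. By compactness, \eqref{zero} has no non-zero solution when $\varepsilon$ is small. Since $\dim_\R V=\dim M$, the fundamental fields of $V$ then trivialize $TM$. So $A$ acts transitively, \eqref{stru} holds, and Proposition \ref{triple} applies.
\end{proof}

Taking $\chi$ trivial or injective, we obtain Chern-flat structures on $F\times\T^{2d+2}$ and on $K\times\T^{2d+2-r}$. For $K={\rm SU}(2)$ these are $S^2\times\T^4$ and $S^3\times\T^3$.

\begin{proof}[Proof of Theorem $\ref{nil}$]
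In view of Propositions \ref{growth}, \ref{full} and \ref{existence}, it only remains to show that the condition $m>d$ is necessary. We use the homotopy invariant
$$
e(M)=\sum_{j\geq1}(-1)^{j+1}\operatorname{rank}\pi_j(M)\,,
$$
where the rank of a finitely generated nilpotent group is its Hirsch length. By the homotopy sequence, it is additive in the fibrations below. For a nilmanifold it equals the real dimension. For a compact connected Lie group it equals the rank, by the theorems of Hopf and Serre, and so it vanishes on full flag manifolds.

Let $M$ be a principal $\T^{2m}$-bundle over a full flag manifold of complex dimension $d\geq1$. Then $e(M)=2m$. A Chern-flat structure makes $M$ a bundle of nilmanifolds over a full flag manifold $F'$. The fibres have real dimension $e(M)=2m$, so $\dim_\C F'=d$. Lemma \ref{bound} gives $m>d$.
\end{proof}

The same argument shows that equality holds in item 3 of Theorem \ref{main} for the examples with $m=d+1$.

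\begin{cor}
Let $(M,J)$ be a compact Chern-flat manifold. Then $\pi_1(M)$ is infinite. If $\pi_1(M)$ is virtually nilpotent and $\pi_3(M)=0$, then $(M,J)$ is isomorphic to a nilmanifold with a left-invariant almost complex structure satisfying $[\g^{1,0},\g^{0,1}]=0$.
\end{cor}
\begin{proof}
For both claims we may assume that $\pi_1(M)$ is virtually nilpotent. Then $M$ is a bundle of $2m$-dimensional nilmanifolds over $F=T\backslash K$, with $m>d\geq\operatorname{rank}\pi_2(F)$. Hence $\operatorname{rank}\pi_1(M)\geq2m-d>0$. Moreover $\pi_3(M)=\pi_3(F)=\pi_3(K)$, which vanishes only if the semisimple group $K$ is trivial.
\end{proof}

\subsection{Chern-flat manifolds in low dimension}\label{low}
In this subsection the fundamental group is arbitrary.

\begin{theorem}
A compact Chern-flat manifold of complex dimension at most $2$ is a complex torus. In complex dimension $3$ it is one of the following:
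\begin{enumerate}
\item[1.] a nilmanifold with a left-invariant almost complex structure;
\item[2.] a quotient of the complex Lie group ${\rm SL}(2,\C)$ by a lattice;
\item[3.] a smooth bundle of complex tori over a complex torus, with holomorphic projection;
\item[4.] a principal $\T^4$-bundle over $\C\PP^1$, with holomorphic projection.
\end{enumerate}
Every principal $\T^4$-bundle over $\C\PP^1$ occurs.
\end{theorem}
\begin{proof}
Let $\{\zeta_j\}$ be a parallel $(1,0)$-coframe. The forms ${\rm d}\zeta_j$ have no $(1,1)$-part. For $n=1$ they vanish. For $n=2$ they are self-dual and exact, so they vanish again. Hence $M$ is a complex torus.

Let $n=3$, so that $d\leq1$. If $d=1$, the triple $(P,H,V\cap\p)$ makes $Y$ a Chern-flat manifold of complex dimension $2$, hence a torus. Then $\pi_1(M)$ is abelian. By Proposition \ref{growth}, $P/H^\circ$ is a nilpotent group, and it is abelian because its quotient $Y$ is a torus. So $H$ is normal in $P$, and we are in case 4.

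If $d=0$, then $\p=\fa$ and $[\fa,\h_0]=0$, because the triple is reduced. So $\h_1$ is the nilradical of $\fa$. If $\fa$ is not solvable, the inequality $\dim_\C\fa/\h_1\leq3$ forces $\fa/\h_1=\mathfrak{sl}(2,\C)$ and $M=M_0$. If $\fa$ is solvable, then $M_0$ is a complex torus or a point, which gives case 3 or case 1. The last assertion follows from Proposition \ref{existence}.
\end{proof}

\begin{rem}
The torsion can fail to be parallel also when $F$ is a point, and arbitrarily close to an integrable structure. Let $e^\ell=(3+\sqrt5)/2$, and let $\Lambda\subseteq\C^2$ be a lattice preserved by ${\rm diag}(e^\ell,e^{-\ell})$. The Nakamura manifold \cite{nakamura} is the quotient of $\C^3$ by the maps
$$
(t,z_1,z_2)\longmapsto(t+s,\,e^sz_1+w_1,\,e^{-s}z_2+w_2)\,,\qquad s\in\ell\Z+2\pi i\Z\,,\ w\in\Lambda\,.
$$
Since $e^s$ is real, the fields
$$
Z_0=\partial_t\,,\qquad Z_1=e^t\partial_{z_1}+\varepsilon e^{-t}\partial_{\ov z_2}\,,\qquad Z_2=e^{-t}\partial_{z_2}
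$$
descend to the quotient. They satisfy \eqref{comm}, and they form a $(1,0)$-frame for an almost complex structure $J_\varepsilon$, which is integrable for $\varepsilon=0$. We have $[Z_0,Z_1]=Z_1-2\varepsilon e^{\ov t-t}\,\ov Z_2$, so the torsion is not parallel for $\varepsilon\neq0$.
\end{rem}

\section{Proof of Theorem \ref{tame}}
We use again the notation of section \ref{structure}. In general $M$ has no $A$-invariant measure, so a taming form cannot be averaged over $M$. We average over the fibre $Y=H\backslash P$ instead.

\begin{lemma}\label{form}
Suppose that a closed $2$-form $\omega$ tames $J$. Then there is a Hermitian form $h$ on $\p$ such that:
\begin{enumerate}
\item[1.] $h$ is positive definite on $\Ad_a\V_{Pa}$ for every $a\in A$;
\item[2.] $\p'$ lies in the kernel of $h$;
\item[3.] $h(X,X)=0$ for every $X\in\h+\p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $H\backslash N=\Gamma\backslash L$ is a compact quotient by a discrete subgroup, so it has an $N$-invariant probability measure. Averaging its translates over the compact group $P/N$, we get a $P$-invariant probability measure $\mu$ on $Y$. For $X\in\p$ set
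$$
q(X)=\int_Y\omega(\xi_X,\xi_{iX})\,{\rm d}\mu\,.
$$
This is a real quadratic form with $q(iX)=q(X)$, so $q(X)=h(X,X)$ for a Hermitian form $h$.

The fields $\xi_X$ and $\xi_{iX}$ commute, are tangent to $Y$ and preserve $\mu$. For every $1$-form $\theta$, the function
$$
{\rm d}\theta(\xi_X,\xi_{iX})=\xi_X\big(\theta(\xi_{iX})\big)-\xi_{iX}\big(\theta(\xi_X)\big)
$$
therefore has integral zero. So $q$ depends only on the cohomology class of $\omega$. Since $A$ is connected, we may replace $\omega$ by its pull-back under any $a\in A$. This gives
\begin{equation}\label{move}
q(X)=\int_Y\omega(\xi_{X'},\xi_{iX'})(ya)\,{\rm d}\mu(y)\,,\qquad X'=\Ad_a^{-1}X\,.
\end{equation}
If $X'$ is a non-zero element of $V$, then $\xi_{iX'}=J\xi_{X'}$ and the integrand is positive. This proves item 1.

Taking $a\in P$ in \eqref{move}, we see that $h$ is $P$-invariant. Hence
$$
h([X,X_1],X_2)+h(X_1,[X,X_2])=0\,,\qquad X,X_1,X_2\in\p\,.
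$$
The first term is $\C$-linear in $X$ and the second is anti-linear, so both vanish. This proves item 2.

If $X\in\h_0$, then $\xi_X$ vanishes on $Y$ and $q(X)=0$. Item 3 now follows from item 2 and Lemma \ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{tame}$]
Complex tori are K\"ahler. Conversely, suppose that $J$ is tamed, and let $h$ be the form given by Lemma \ref{form}. Put $V_0=V\cap\p$. By items 1 and 3 we have $V_0\cap(\h+\p')=0$. Since $\p=\h\oplus V_0$, this gives
\begin{equation}\label{derived}
\p'\subseteq\h\,.
\end{equation}

Write $\p=V_0\oplus V_0^\perp$, where $V_0^\perp\supseteq\p'$ is the $h$-orthogonal space of $V_0$. The form $h$ is negative semidefinite on $V_0^\perp$. Otherwise it would be positive definite on a complex subspace of dimension $m+1$, and this subspace would contain a non-zero vector of $\h$, which has real codimension $2m$ in $\p$.

It follows from item 1 that the linear maps
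$$
\V_{Pa}\longrightarrow\p/V_0^\perp\,,\qquad X\longmapsto\Ad_aX+V_0^\perp\,,
$$
are injective, hence bijective. They depend only on the coset $Pa$, because $P$ acts trivially on $\p/\p'$. So $\V$ is trivial as a complex vector bundle, and \eqref{seq} gives $c_1(F)=0$. The anticanonical bundle of a flag manifold is ample, so $F$ is a point and $\p=\fa$.

By \eqref{derived}, the complex ideal $[\fa,\fa]$ lies in $\h$. It is zero because the triple is reduced. As $V$ generates $\fa$, we get $\fa=V$ and $\h=0$. Thus $(M,J)$ is the quotient of $\C^n$ by a lattice.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blanchard} A. Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. (3) {\bf73} (1956), 157--202.

\bibitem{boothby} W. M. Boothby, \emph{Hermitian manifolds with zero curvature}, Michigan Math. J. {\bf5} (1958), 229--233.

\bibitem{borel} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. (2) {\bf57} (1953), 115--207.

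\bibitem{DLV} A. J. Di Scala, J. Lauret and L. Vezzoni, \emph{Quasi-K\"ahler Chern-flat manifolds and complex $2$-step nilpotent Lie algebras}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf11} (2012), 41--60.

\bibitem{DV} A. J. Di Scala and L. Vezzoni, \emph{Quasi-K\"ahler manifolds with trivial Chern holonomy}, Math. Z. {\bf271} (2012), 95--108; arXiv:0807.1664.

\bibitem{DV2} A. J. Di Scala and L. Vezzoni, \emph{Chern-flat and Ricci-flat invariant almost Hermitian structures}, Ann. Global Anal. Geom. {\bf40} (2011), 21--45.

\bibitem{fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{gau} P. Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) {\bf11} (1997), 257--288.

\bibitem{geng} A. Geng, \emph{When are radicals of Lie groups lattice-hereditary?}, New York J. Math. {\bf21} (2015), 321--331; arXiv:1501.04216.

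\bibitem{guivarch} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France {\bf101} (1973), 333--379.

\bibitem{kleiman} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. {\bf28} (1974), 287--297.

\bibitem{LWY} D. Li, H. Wu and B. Yang, \emph{Holomorphic functions on complete Hermitian manifolds with flat Chern connection}, arXiv:2609.10159.

\bibitem{MWY} Z. Miao, H. Wu and B. Yang, \emph{Holomorphic functions on a class of complete Hermitian manifolds}, arXiv:2608.01594.

\bibitem{mostow} G. D. Mostow, \emph{Arithmetic subgroups of groups with radical}, Ann. of Math. (2) {\bf93} (1971), 409--438.

\bibitem{nakamura} I. Nakamura, \emph{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. {\bf10} (1975), 85--112.

\bibitem{Ni} L. Ni, \emph{Hermitian connections and holonomy with parallel torsions}, arXiv:2611.28243.

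\bibitem{NZ} L. Ni and F. Zheng, \emph{A classification of locally Chern homogeneous Hermitian manifolds}, arXiv:2301.00579.

\bibitem{palais} R. S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. {\bf22} (1957).

\bibitem{rich} R. W. Richardson, \emph{Conjugacy classes in parabolic subgroups of semisimple algebraic groups}, Bull. London Math. Soc. {\bf6} (1974), 21--24.

\bibitem{tits} J. Tits, \emph{Espaces homog\`enes complexes compacts}, Comment. Math. Helv. {\bf37} (1962), 111--120.

\bibitem{wang} H.-C. Wang, \emph{Complex parallisable manifolds}, Proc. Amer. Math. Soc. {\bf5} (1954), 771--776.

\bibitem{witte} D. Witte, \emph{Cocompact subgroups of semisimple Lie groups}, Contemp. Math. {\bf110} (1990), 309--313.

\end{thebibliography}
\end{document}
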